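# The optimal diversity–multiplexing tradeoff of a MIMO link with many half-duplex relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oveis Gharan, Bayesteh and Khandani showed that $K\ge2$ half-duplex relays between a single-antenna source and destination attain the diversity–multiplexing tradeoff (DMT) $K(1-r)$. We treat a source with $m$ antennas and a destination with $n$ antennas, with any pattern of interference between the relays. Without a direct link, the full-duplex DMT is attainable if and only if $K\ge2\min(m,n)$, and amplify-and-forward then attains it. Above this threshold we find the exact DMT at infinitely many finite block lengths. Below it, for $m=n$, we find the exact DMT under static schedules. With a direct link, the full-duplex DMT is attained for all $m,n,K$, with block length at most $K+m+n-1$.

## 1. Model

The source has $m$ antennas, the destination has $n$, and there are $K\ge1$ single-antenna relays. Put $\mu=\min(m,n)$ and $\nu=\max(m,n)$.

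A *slot* is one channel use. In slot $t$ the relays in $L_t\subseteq[K]$ listen. The source sends $x_t$, and the relays send a vector $u_t$ that vanishes on $L_t$. The destination receives
$$y_t=Dx_t+Gu_t+z_t,$$
and relay $k\in L_t$ receives coordinate $k$ of $Hx_t+Fu_t+z'_t$.

The noise samples and the entries of $H\in\mathbb C^{K\times m}$ and $G\in\mathbb C^{n\times K}$ are independent $\mathcal{CN}(0,1)$. Either $D=0$ (*no direct link*), or $D$ is a further independent matrix of the same kind. Each entry of the inter-relay matrix $F$ is identically zero or $\mathcal{CN}(0,1)$, with arbitrary dependence on the other gains. The gains are independent of the noise and constant over a block of $T$ slots.

For every realization of the gains, each node has average power at most $P$. The destination knows all gains and the source knows none. The relays may know all gains, and the schedule $(L_t)$ may be any function of them. A schedule is *static* if it does not depend on the gains. All our schemes are static, and their relays use no channel knowledge.

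For $r>0$, let $d_T(r)$ be the supremum of $\liminf_{P\to\infty}(-\log P_e/\log P)$ over families of codes with block length $T$ and $P^{rT+o(1)}$ messages. Put $d(r)=\sup_Td_T(r)$. Define $d^{\rm st}(r)$ in the same way using only static schedules.

The Zheng–Tse curve $d_{p,q}$ joins the points $(j,(p-j)(q-j))$, $0\le j\le\min(p,q)$, and is zero afterwards. It is convex, and for $1\le j\le\min(p,q)$,
$$d_{p,q}(r)=pq-j(j-1)-(p+q-2j+1)r\qquad(j-1\le r\le j).\tag{1}$$

## 2. Previous work and new results

**Single-antenna terminals, no direct link.** The main theorem of [1] gives diversity $K(1-r)-r/N$, using $NK+1$ phases that each carry a long codeword segment. The limit $K(1-r)$ is optimal. This was extended to multiple access in [2] and to families of single-antenna multihop networks in [3].

**Multi-antenna terminals, no direct link.** The maximal diversity $\mu K$ is known [2, 3]. Rao and Hassibi [4] obtain a Zheng–Tse curve with a two-stage scheme; counting both stages, it is $d_{\mu,K}(2r)$. The sequential scheme of [5] gives a lower bound that is shown there to be optimal for two non-interfering relays. The case of one relay is solved in [6].

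**With a direct link.** Following [7], Pawar, Avestimehr and Tse [8] obtained $(K+1)(1-r)$ for $m=n=1$ and non-interfering relays. For one relay and multiple antennas, the static DMT is found in [9] and the dynamic DMT in [10]. Both show that one single-antenna relay attains the full-duplex curve when $m=n$.

For full-duplex networks the cut-set DMT is achievable [11]. The general half-duplex problem is described as open in [12]. To my knowledge, the optimal curve was not known for any network of Section 1 with $\mu\ge2$ and $K\ge3$.

**Theorem 1 (no direct link).** Let $D=0$.

(a) We have $d(r)=d_{\mu,K}(r)$ for all $r$ if and only if $K\ge2\mu$. In that case static amplify-and-forward is optimal.

(b) If $K\ge2\mu+1$, there is an integer $S_0=S_0(\mu,K)$ such that, whenever $T-1$ is a positive multiple of $S_0$,
$$d_T(r)=d_{\mu,K}\Big(\frac{rT}{T-1}\Big)\quad\text{for all }r.$$
If $\mu=1$, this holds for every $K\ge2$ with $S_0=K$.

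For $m=n=1$ and $T=NK+1$, part (b) gives exactly $(K(1-r)-r/N)^+$. So the bound of [1] is achievable with one symbol per phase, and no scheme of that block length does better.

For $m=n=2$ and $K=4$, the optimal curve joins $(0,8)$, $(1,3)$ and $(2,0)$. At $r=1$, using one relay at a time or two stages gives diversity $0$. Alternating two fixed pairs of relays gives at most $2$.

**Theorem 2 (below the threshold).** Let $D=0$ and $K<2\mu$. Put
$$B_*=\min_{j\in\mathbb Z,\ 0\le j<K/2}\frac{(\mu-j)(K-j)}{K/2-j},$$
and let $j_*$ attain the minimum. Then
$$d^{\rm st}(r)\ \ge\ \begin{cases}d_{\mu,K}(r),&r\le j_*,\\ B_*(K/2-r)^+,&r\ge j_*,\end{cases}$$
with equality if $m=n$.

For example, for $m=n=3$ and $K=5$ the static DMT joins $(0,15)$, $(1,8)$ and $(5/2,0)$.

**Theorem 3 (direct link).** With a direct link, for all $m,n,K$,
$$d(r)=d_{\mu,\nu+K}(r).$$
For $1\le j\le\mu$ and $r\in[j-1,j]$, this is attained at block length $T=K+m+n-2j+1$. Each relay switches once, at a fixed time, from listening to transmitting.

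The upper bounds $d_{\mu,K}$ and $d_{\mu,\nu+K}$ hold for full-duplex relays too. The results extend to relays with several antennas.

**Corollary 4.** Suppose the half-duplex relays have $K$ antennas in total and at most $a$ each. Without a direct link, $d=d_{\mu,K}$ if $K\ge2(\mu+a-1)$. With a direct link, $d=d_{\mu,\nu+K}$ if $a\le|m-n|+1$.

**Method and credit.** Optimal schedules use overlapping sets of relays, so different slots see dependent submatrices of the channel. We handle this by assigning one minor to each diagonal of the channel matrix. Deleting the $2(j-1)$ shortest diagonals of a $p\times q$ matrix leaves $p+q-2j+1$ diagonals with $pq-j(j-1)$ entries. These are the two coefficients in (1).

Controlling the singularities of a polynomial through its leading monomial is an idea from algebraic geometry; see [14, 15], where [14] also treats products of minors. The triangular structure in Section 4 comes from [1]. Section 5 uses a short-block version of quantize-map-and-forward and its analysis by cuts [11]. The only DMT result used without proof is the outage formula (7) of [13].

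## 3. Negative moments of minors

Call a matrix *Gaussian* if its entries are independent $\mathcal{CN}(0,1)$.

**Lemma 5.** Let $\Delta_1,\dots,\Delta_k$ be minors of a Gaussian matrix whose main diagonals occupy pairwise disjoint sets of positions. Then $\mathbb E\prod_i|\Delta_i|^{-2s}<\infty$ for $0<s<1$.

*Proof.* Order the entries row by row, and order monomials lexicographically. The leading monomial of a minor is the product of its main diagonal. Leading monomials multiply, so $\prod_i\Delta_i$ has a squarefree leading monomial.

We show that $\mathbb E|f|^{-2s}<\infty$ for every nonzero polynomial $f$ with a squarefree leading monomial. We use induction on the number of variables, the case of constants being clear. The polynomial $f$ has degree at most one in the first variable $z$. If the degree is zero, the induction hypothesis applies. Otherwise $f=f_1z+f_0$, where $f_1$ has a squarefree leading monomial. Integrating over $z$ gives
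$$\mathbb E|f|^{-2s}\le\mathbb E|f_1|^{-2s}\cdot\sup_{\zeta\in\mathbb C}\mathbb E|z-\zeta|^{-2s}.$$
The density of $z$ is at most $1/\pi$, so the supremum is at most $1+1/(1-s)$. ∎

Let $A$ be a $K\times\mu$ Gaussian matrix and put $\kappa=\min(K,\mu)$. For $W\subseteq[K]$, write $A_W$ for the submatrix with row set $W$. For $|W|\le\kappa$ put
$$V_A(W)=\det(A_WA_W^*),\qquad V_A(\emptyset)=1.$$
Let $\gamma_A(\ell)$ be the average of $\log V_A(W)$ over all $\ell$-subsets $W$. Extend $\gamma_A$ to $[0,\kappa]$ by linear interpolation.

For $B>0$, call $(B,c)$ a *supporting pair* if
$$Bc=\min_{j\in\{0,\dots,\kappa\}}\big[(\mu-j)(K-j)+Bj\big].$$
This says that $r\mapsto B(c-r)$ is a supporting line of $d_{\mu,K}$. It implies $0<c\le\kappa$.

**Lemma 6.** For every supporting pair and $0<s<1$, we have $\mathbb E\,e^{-sB\gamma_A(c)}<\infty$.

*Proof.* A *diagonal* of $A$ is the set of all positions with a given value of row index minus column index. List the diagonals by decreasing length $\ell_1\ge\ell_2\ge\cdots$, and pad the list with empty ones. Diagonal $i$ is the main diagonal of a contiguous minor $\Delta_i$, whose row set we call $U_i$. An empty minor equals $1$.

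Give diagonal $i$ the weight $\beta_i=\min(1,(B-i+1)^+)$, so that $\sum\beta_i=B$. For $1\le h\le\kappa$, exactly $\sigma_h=K+\mu-2h+1$ diagonals have length at least $h$. The $\sigma_h$ decrease, and $\sum_{h=j+1}^{\kappa}\sigma_h=(\mu-j)(K-j)$. Hence
$$\sum_i\beta_i\ell_i=\sum_{h=1}^\kappa\min(B,\sigma_h)=Bc.\tag{2}$$

By Cauchy–Binet, $V_A(U_i)\ge|\Delta_i|^2$. At most one weight $\beta$ is fractional, and for it we use $x^{-\beta}\le1+x^{-1}$. Lemma 5 then gives
$$\mathbb E\prod_iV_A(U_i)^{-s\beta_i}<\infty.\tag{3}$$
This expectation is unchanged by permuting the rows of $A$. Take the geometric mean of the product over all row permutations, and bound it by the arithmetic mean. This gives
$$\mathbb E\exp\Big(-s\sum_i\beta_i\gamma_A(\ell_i)\Big)<\infty.$$

It remains to observe that $\gamma_A$ is concave, which is a form of Szász's inequality. For $k\notin W$, the ratio $V_A(W\cup\{k\})/V_A(W)$ is the squared distance from row $k$ to the span of the rows in $W$. It cannot increase when $W$ grows. Averaging its logarithm shows that $\gamma_A(\ell+1)-\gamma_A(\ell)$ is nonincreasing. By Jensen's inequality and (2), $\sum\beta_i\gamma_A(\ell_i)\le B\gamma_A(c)$, and the lemma follows. ∎

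Both coding schemes use the following conventions. Put $\lambda=\log P$, and use $M=\lceil P^{rT}\rceil$ messages. A *random symbol* is uniform on the complex disc of radius $\sqrt{P/m}$.

If $X$ consists of $\ell$ independent random symbols, $A$ is a fixed $\ell\times\ell$ matrix and $b$ is a fixed vector, then comparing volumes gives
$$\Pr\{\|AX-b\|_\infty\le\rho\}\le(m\rho^2/P)^\ell\,|\det A|^{-2}.\tag{4}$$

The probability that one of a fixed number of $\mathcal{CN}(0,1)$ variables exceeds $\lambda$ in modulus is $O(e^{-\lambda^2})$. This is smaller than every power of $P$, and we call it *negligible*. We bound the error probability averaged over a random code chosen independently of the gains. Some fixed code does at least as well.

## 4. Achievability without a direct link

Use only $\mu$ antennas at each terminal. Then $H$ and $G^{\mathsf T}$ are independent $K\times\mu$ Gaussian matrices.

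A *relaying sequence* is a list $W_1,\dots,W_{T-1}$ of subsets of $[K]$, each of size at most $\mu$, in which consecutive sets are disjoint.

**Proposition 7.** Let $0<\theta\le1$. If a relaying sequence satisfies $\mathbb E\prod_tV_H(W_t)^{-\theta}<\infty$, then static amplify-and-forward of block length $T$ achieves diversity at least $\theta\big(\sum_t|W_t|-rT\big)$.

*Proof.* The codewords consist of independent random symbols. Put $\alpha=1/((\mu+K+1)\lambda)$. Each relay in $W_t$ listens in slot $t$ and sends $\alpha$ times its observation in slot $t+1$. It sends zero instead if the modulus would exceed $\sqrt P$. Relays are otherwise silent. Disjointness gives the half-duplex constraint.

Outside a negligible event, all gains and noise samples have modulus at most $\lambda$. Every relay observation then has modulus at most $(\mu+K+1)\lambda\sqrt P$. So no symbol is replaced by zero, and the network is linear. By induction on time, the noise component of each relay symbol has modulus at most $\alpha(K+1)\lambda\le1$.

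Let $\hat y(w)$ be the output of the noiseless linear network for message $w$. The actual output is within $(K+1)\lambda$ of $\hat y(w)$ in sup norm. Under nearest-neighbour decoding in that norm, an error therefore requires
$$\|\hat y(w)-\hat y(w')\|_\infty\le\rho:=2(K+1)\lambda\quad\text{for some }w'\ne w.$$

Fix the gains, the message $w'$, and the codeword of $w$. Write $G^W$ for the columns of $G$ indexed by $W$. Whatever $F$ is,
$$\hat y_{t+1}(w')=\alpha\,G^{W_t}H_{W_t}\,x_t(w')+\big(\text{a function of }x_1(w'),\dots,x_{t-1}(w')\big).$$
A minor of $G^WH_W$ of order $|W|$ is the product of a maximal minor of $G^W$ and one of $H_W$. By Cauchy–Binet, one such minor has squared modulus at least $4^{-\mu}V_H(W)V_{G^{\mathsf T}}(W)$.

Reveal $x_1(w'),x_2(w'),\dots$ in order. At step $t$, condition also on the coordinates of $x_t(w')$ outside the columns of this minor, and apply (4). The probability that $\hat y(w')$ is within $\rho$ of $\hat y(w)$ is at most
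$$P^{-\sum|W_t|+o(1)}\prod_t\big(V_H(W_t)V_{G^{\mathsf T}}(W_t)\big)^{-1},$$
where $o(1)$ does not depend on the gains. Take a union bound over $w'$, use $\min(1,x)\le x^\theta$, and average over the gains. Up to a negligible term,
$$P_e\le P^{\theta(rT-\sum|W_t|)+o(1)}\Big(\mathbb E\prod_tV_H(W_t)^{-\theta}\Big)^2.\qquad∎$$

Call a list of $S$ subsets *$c$-balanced* if their sizes lie in $\{\lfloor c\rfloor,\lceil c\rceil\}$ and have mean $c$, and any two subsets of the same size occur equally often. For such a list,
$$\prod_tV_H(W_t)=e^{S\gamma_H(c)}.$$

**Lemma 8.** Let $c$ be rational with $0<c\le\min(\mu,K/2)$.

(i) For arbitrarily large $S$, there is a relaying sequence consisting of a $c$-balanced list of $S$ sets and $O(1)$ extra empty sets.

(ii) If $c\ge1$ and $K\ge2\lceil c\rceil+1$, there is an integer $S_1$ such that a $c$-balanced relaying sequence of length $S$ exists for every positive multiple $S$ of $S_1$.

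*Proof.* (i) Choose finitely many integers $p_i\in\{\lfloor2c\rfloor,\lceil2c\rceil\}$ with mean $2c$. They satisfy $p_i\le K$ and $2\lfloor c\rfloor\le p_i\le2\lceil c\rceil$. For each $i$, and each ordered pair $(W,W')$ of disjoint sets of sizes $\lfloor p_i/2\rfloor$ and $\lceil p_i/2\rceil$, write $N$ repetitions of $W,W'$ followed by one extra empty set. Concatenate these lists. Apart from the extra sets, the result is $c$-balanced by symmetry. The number of extra sets does not depend on $N$.

(ii) For $\ell\ge1$ and $K\ge2\ell+1$, consider the Kneser graph, in which two $\ell$-subsets are adjacent if they are disjoint. It is regular. It is also connected, since two sets that differ by exchanging one element have a common neighbour. Replace each edge by two opposite arcs. An Euler circuit then visits all $\ell$-subsets equally often, and it can start anywhere.

If $c$ is an integer, repeat this circuit for $\ell=c$. Otherwise, run the circuit for $\lfloor c\rfloor$ a total of $N_1$ times. Then run the circuit for $\lceil c\rceil$ a total of $N_2$ times, starting at a set disjoint from the preceding one. Choose $N_1,N_2$ to make the mean size $c$. Both can be multiplied by any positive integer. ∎

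Now let $(B,c)$ be a supporting pair with $c$ rational and $c\le K/2$. Take a sequence from Lemma 8 with $S\ge B$. By Lemma 6, Proposition 7 applies with $\theta=sB/S$ for every $s<1$. Letting $s\to1$, and then $S\to\infty$, gives
$$d_T(r)\ge B\Big(c-\frac{rT}{S}\Big)\qquad\text{and}\qquad d^{\rm st}(r)\ge B(c-r).\tag{5}$$

**Lower bounds in Theorem 1.** Let $K\ge2\mu$. Each of the $\mu$ segments of $d_{\mu,K}$ extends to a supporting line with rational root $c$, and $1\le c\le\mu\le K/2$. Thus (5) gives $d^{\rm st}\ge d_{\mu,K}$.

If $K\ge2\mu+1$, Lemma 8(ii) lets us take $S=T-1$. Choose $S_0\ge K+\mu$ to be a common multiple of the $\mu$ periods $S_1$. Then (5) gives the lower bound in (b).

If $\mu=1$, the only segment has $(B,c)=(K,1)$. The round robin $\{1\},\dots,\{K\},\{1\},\dots$ is a $1$-balanced relaying sequence whenever $K\ge2$ divides $S$. So $S_0=K$ works.

**Lower bound in Theorem 2.** By the definition of $B_*$, the pair $(B_*,K/2)$ is supporting. So (5) gives $d^{\rm st}(r)\ge B_*(K/2-r)$.

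Let $(B,c)$ describe a segment of $d_{\mu,K}$ to the left of $j_*$. By convexity, $B\ge B_*$ and
$$B(c-j_*)\le d_{\mu,K}(j_*)=B_*(K/2-j_*).$$
Hence $c\le K/2$, and (5) applies to this segment too.

*Remark.* Full-duplex relays need no disjointness. The same proof therefore shows that they attain $d_{\mu,K}$ for every $K$.

## 5. Achievability with a direct link

Fix $1\le j\le\mu$ and put $T=K+m+n-2j+1$. Choose nondecreasing integers $\tau_1,\dots,\tau_K$ with
$$k+\mu-j\le\tau_k\le k+\nu-j,\tag{6}$$
for instance $\tau_k=k+\mu-j$. Relay $k$ listens in slots $t\le\tau_k$ and transmits in slots $t>\tau_k$.

For $1\le t\le T$ put
$$\ell_t=\min(\mu,\ t+j-1,\ T+j-t).$$
The last two arguments sum to $K+m+n$, so they cannot both be below $\mu$. Consequently
$$Q:=\sum_t\ell_t=\mu T-(\mu-j)(\mu-j+1)=\mu(\nu+K)-j(j-1).$$
By (1), $Q-Tr=d_{\mu,\nu+K}(r)$ on $[j-1,j]$.

**Lemma 9.** For every $\Omega\subseteq[K]$ and every slot $t$, one can choose

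- $\ell_t$ inputs among the source antennas and the transmitting relays in $\Omega$, and
- $\ell_t$ outputs among the destination antennas and the listening relays outside $\Omega$,

so that the determinants $\Delta_{\Omega,t}$ of the gain matrices from chosen inputs to chosen outputs satisfy $\mathbb E\prod_t|\Delta_{\Omega,t}|^{-2s}<\infty$ for $0<s<1$.

*Proof.* Put $K_1=K-|\Omega|$ and $K_2=|\Omega|$. Form the $(n+K_1)\times(m+K_2)$ matrix
$$\begin{pmatrix}D&G^{\Omega}\\ H_{[K]\setminus\Omega}&*\end{pmatrix}.$$
The block $*$ will not be used; fill it with independent Gaussians. Order the relay rows by decreasing index and the relay columns by increasing index.

In slot $t$ the unavailable rows are those of relays with $\tau_k<t$. They come last, and by (6) there are at most $(t+j-1-\mu)^+$ of them. The unavailable columns are those of relays with $\tau_k\ge t$. They also come last, and their number is at most
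$$(K+\nu-j+1-t)^+=(T+j-t-\mu)^+.$$

Put $\delta_t=n+K_1-j+1-t$. Let $\Delta_{\Omega,t}$ be the contiguous minor of order $\ell_t$ that starts at the first entry of the diagonal "row minus column equals $\delta_t$". Note that
$$n+K_1-\delta_t=t+j-1,\qquad m+K_2+\delta_t=T+j-t.$$

- If $\delta_t\ge0$, then $\ell_t=\min(\mu,t+j-1)$. The minor uses columns $1,\dots,\ell_t$, all belonging to the source. Its last row is $\delta_t+\ell_t=n+K_1-(t+j-1-\mu)^+$, so all its rows are available.
- If $\delta_t<0$, then $\ell_t=\min(\mu,T+j-t)$. The minor uses rows $1,\dots,\ell_t$, all belonging to the destination. Its last column is $-\delta_t+\ell_t=m+K_2-(T+j-t-\mu)^+$, so all its columns are available.

In both cases the minor avoids the block $*$. The $\delta_t$ are distinct, so Lemma 5 applies. ∎

**The code.** The source codewords consist of independent random symbols. Write $\langle z\rangle$ for a Gaussian integer nearest to $z$, with a fixed rule for ties. Relay $k$ rounds its $\tau_k$ observations to get $v_k\in\mathbb Z[i]^{\tau_k}$. In slot $t>\tau_k$ it sends $\xi_{k,t}(v_k)$, where all table entries $\xi_{k,t}(v)$ are further independent random symbols.

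**The decoder.** An *offset* is an array $\varepsilon=(\varepsilon_{k,t})_{t\le\tau_k}$ of Gaussian integers of modulus at most $\lambda+2$. There are $P^{o(1)}$ offsets.

Define the *run* $(w,\varepsilon)$ by simulating the network without noise, with message $w$, and with one change: when relay $k$ receives $b$ in slot $t$, it records $\langle b\rangle+\varepsilon_{k,t}$. Let $\hat y(w,\varepsilon)$ be the destination's output in this run. The decoder outputs $w$ if it is the only message with $\|y-\hat y(w,\varepsilon)\|_\infty\le\lambda$ for some $\varepsilon$.

**Error analysis.** Outside a negligible event, all noise samples have modulus at most $\lambda$. Since $|\langle b+z\rangle-\langle b\rangle|\le|z|+\sqrt2$, the actual transmissions then coincide with those of some run $(w,\varepsilon)$, where $w$ is the true message. So an error requires
$$\|\hat y(w,\varepsilon)-\hat y(w',\varepsilon')\|_\infty\le2\lambda$$
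for some $w'\ne w$ and some offsets $\varepsilon,\varepsilon'$.

Fix the gains and $w,w',\varepsilon,\varepsilon'$. Let $v_k$ and $v'_k$ be the records of relay $k$ in the two runs. For $\Omega\subseteq[K]$, let $\mathcal E_\Omega$ be the event, over the random code, that the last display holds and $\{k:v_k\ne v'_k\}=\Omega$.

Put $\rho=2\lambda+6$. Let $\mathcal A_t$ be the event that both of the following hold:

1. $v_k\ne v'_k$ for every $k\in\Omega$ with $\tau_k<t$.
2. In slot $t$, the signals received in the two runs differ by at most $\rho$ at each output chosen in Lemma 9.

Equal records force the received signals to differ by at most $2(\lambda+2)+\sqrt2\le\rho$. Hence $\mathcal E_\Omega\subseteq\bigcap_t\mathcal A_t$.

Condition on all code symbols for slots before $t$. This determines $\mathcal A_1,\dots,\mathcal A_{t-1}$, condition 1, and which code symbols each run uses in slot $t$. Suppose condition 1 holds. Then, at the $\ell_t$ chosen inputs, the second run uses symbols that the first run does not use. Condition also on all other code symbols for slot $t$. The remaining $\ell_t$ symbols are still independent random symbols, so (4) bounds the conditional probability of $\mathcal A_t$ by $(m\rho^2/P)^{\ell_t}|\Delta_{\Omega,t}|^{-2}$. Therefore
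$$\Pr(\mathcal E_\Omega\mid\text{gains})\le P^{-Q+o(1)}\prod_t|\Delta_{\Omega,t}|^{-2},$$
uniformly in the gains.

Sum over $w',\varepsilon,\varepsilon'$ and $\Omega$, and use $\min(1,\sum_\Omega x_\Omega)\le\sum_\Omega x_\Omega^s$. Up to a negligible term,
$$P_e\le P^{s(rT-Q)+o(1)}\sum_\Omega\mathbb E\prod_t|\Delta_{\Omega,t}|^{-2s}.$$
The sum is finite by Lemma 9. Letting $s\to1$ gives $d_T(r)\ge Q-Tr$, which is the lower bound in Theorem 3.

## 6. Upper bounds

Write $C(A)=\log\det(I+PAA^*)$. Zheng and Tse [13] proved that, for a $p\times q$ Gaussian matrix $A$ and $x>0$,
$$\Pr\{C(A)\le x\log P\}=P^{-d_{p,q}(x)+o(1)}.\tag{7}$$

Fix the gains, and let $\mathcal I$ be the mutual information between the message and the destination's output. A slot with gain matrix $A$ and input power $P_t$ conveys at most
$$\log\det(I+P_tAA^*)\le C(A)+\operatorname{rank}(A)\,P_t/P,$$
and $\sum_tP_t=O(TP)$.

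The destination's output can be simulated from the noisy signals $Dx_t+z_t$ and $Hx_t+z'_t$. It is also the output of the channel with matrix $(D\ \ G)$. This gives the cut-set bounds
$$\mathcal I\le T\,C\!\begin{pmatrix}D\\H\end{pmatrix}+O(T),\qquad \mathcal I\le T\,C(D\ \ G)+O(T).\tag{8}$$

If $D=0$, only the listening relays' observations in slots $t<T$ can affect the destination. Also, the relay transmissions in slot $1$ are independent of the message. Hence
$$\mathcal I\le\sum_{t<T}C(H_{L_t})+O(T),\qquad\mathcal I\le\sum_{t>1}C(G^{[K]\setminus L_t})+O(T).\tag{9}$$
The bounds (8), and (9) with the whole matrices $H$ and $G$, also hold for full-duplex relays.

Fano's inequality gives the following principle.

> Suppose that $r'<r$, and that $\mathcal I\le r'T\log P+O(T)$ on a set of gains of probability at least $P^{-x-o(1)}$. Then the diversity at multiplexing gain $r$ is at most $x$.

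Indeed, on that set the conditional error probability is at least $1-r'/r-o(1)$.

**Theorem 3.** One of the two matrices in (8) has dimensions $\mu$ and $\nu+K$. Apply (7) and let $r'\to r$. This gives $d_T(r)\le d_{\mu,\nu+K}(r)$ for every $T$. ∎

**Theorem 1.** Bounding the submatrices in (9) by $H$ and $G$ gives in the same way, for every $K$ and $T\ge2$,
$$d_T(r)\le d_{\mu,K}\big(rT/(T-1)\big)\le d_{\mu,K}(r).$$
Also $d_1(r)=0$. This completes (b) and the "if" part of (a).

On the event $\|H\|,\|G\|\le1$, which has constant probability, adding the two bounds in (9) gives $2\mathcal I\le TK\log P+O(T)$. So $d(r)=0$ for $r>K/2$, even when the schedule depends on the gains. If $K<2\mu$, the interval $K/2<r<\min(\mu,K)$ is nonempty and $d_{\mu,K}$ is positive on it. This proves the "only if" part. ∎

**Theorem 2.** Let $m=n=\mu$ and write $j=j_*$. The bounds just proved cover $r\le j$ and $r>K/2$, so let $j<r\le K/2$.

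In a static schedule, either the average of $|L_t|$ or the average of $K-|L_t|$ is at most $K/2$. Assume the former. In the other case, use $G^{\mathsf T}$ in place of $H$.

Choose $0<\eta<1$ with $j+\eta(K/2-j)<r$. Split $H$ into blocks $H_{11},H_{12},H_{21},H_{22}$, with $H_{11}$ of size $j\times j$. Consider the following event:

- $H_{11}$, $H_{11}^{-1}$, $H_{12}$ and $H_{21}$ have norm at most $2$;
- every entry of $H_{22}-H_{21}H_{11}^{-1}H_{12}$ has modulus at most $P^{-(1-\eta)/2}$.

For $j=0$ this just bounds every entry of $H$. The event has probability at least a constant times $P^{-(1-\eta)(\mu-j)(K-j)}$.

On this event, $H$ is within $O(P^{-(1-\eta)/2})$ of a bounded matrix of rank $j$. So each $H_L$ has at most $|L|$ nonzero singular values, all bounded, and all but at most $j$ of them are $O(P^{-(1-\eta)/2})$. Thus
$$C(H_L)\le\psi(|L|)\log P+O(1),\qquad\psi(x)=\min\{x,\ j+\eta(x-j)\}.$$
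The function $\psi$ is concave and increasing. By (9) and Jensen's inequality, $\mathcal I\le T\psi(K/2)\log P+O(T)$, and $\psi(K/2)<r$. Hence
$$d^{\rm st}(r)\le(1-\eta)(\mu-j)(K-j).$$
Letting $\eta\uparrow(r-j)/(K/2-j)$ gives $d^{\rm st}(r)\le B_*(K/2-r)$. ∎

## 7. Proof of Corollary 4

The full-duplex upper bounds are unchanged. For achievability, treat each antenna as a separate relay of power $P/a$, which does not affect exponents. Number the antennas so that each physical relay is an interval. We must ensure that no physical relay listens and transmits in the same slot.

**With a direct link.** If a relay has antennas $k_1,\dots,k_2$, give all of them the switching time $k_2+\mu-j$. Since $k_2-k_1\le\nu-\mu$, condition (6) holds and Section 5 applies.

**Without a direct link.** Put $b=\mu+a-1$, so that $K\ge2b$. Let $(B,c)$ describe a segment of $d_{\mu,K}$. Then $B$ is an integer. Let $U_1,\dots,U_B$ be the row sets from the proof of Lemma 6. Each is an interval of at most $\mu$ antennas.

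Put $U'_i=U_i+b\pmod K$. Every element of $U_i$ is at cyclic distance at least $b-\mu+1=a$ from every element of $U'_i$. So no physical relay meets both sets.

For each $i$, write $N$ repetitions of $U_i,U'_i$ followed by an empty set. This gives a relaying sequence with $T=2NB+B+1$, and its total size is $2NBc$ by (2). By (3) and Cauchy–Schwarz, Proposition 7 applies with $\theta=s/(2N)$. It gives diversity at least $sB\big(c-rT/(2NB)\big)$. Let $s\to1$ and $N\to\infty$. ∎

## 8. What remains open

For single-antenna relays, Theorems 1–3 determine $d(r)$ except when $D=0$, $K<2\mu$ and $j_*<r\le K/2$. In that range schedules that depend on the gains can help, as they do for $K=1$ [6]. There we have determined only the static DMT, and only for $m=n$. We do not claim that the conditions of Corollary 4 are necessary.
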